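\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,mdframed}

\newcommand{\mdp}{\mathcal{M}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\AvAct}{\mathsf{AvAct}}
\newcommand{\Obs}{\mathsf{Z}}
\newcommand{\obs}{\mathsf{obs}}
\newcommand{\Distr}{\mathsf{Distr}}
\newcommand{\Prob}{\mathsf{Pr}}
\newcommand{\last}[1]{{#1}_{\downarrow}}

\begin{document}

\title{Monitoring Markov Decision Processes\\ in One Backward Pass}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Monitoring MDPs in One Backward Pass}
\institute{}
\maketitle

\begin{abstract}
We revisit the monitoring of Markov decision processes (MDPs) with noisy
observations. The question is whether the nondeterminism can be resolved such
that the expected risk of the current state, conditioned on a given trace,
exceeds a threshold. Junges, Torfah, and Seshia showed that this problem is
P-complete. We give a short and self-contained proof.
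First, we establish hardness for every fixed positive threshold.
Second, we show that the verdict is the sign of a single number, obtained by one
backward pass over the trace on the unmodified MDP. Correctness rests on the
fact that an average is at most a maximum.
The ingredients are classical. The gain is a proof that needs no auxiliary MDP,
no linear program, and no results on conditional reachability or total rewards.
\end{abstract}

\section{Introduction}

A runtime monitor for a cyber-physical system has to judge how dangerous the
current state is, although it only receives sensor readings. Junges, Torfah, and
Seshia~\cite{JTS21} model the system and its sensors as an MDP with stochastic
observations and attach a risk to every state. Their monitor raises an alarm if,
under some scheduler, the expected risk given the readings is above a threshold.
They show that forward filtering may have to track exponentially many beliefs.
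Their main theorem states that the monitoring problem is nevertheless
P-complete~\cite[Thm.~5]{JTS21}.

The original algorithm builds three MDPs in succession. The first makes the
observations deterministic. The second unrolls the model and turns rescaled
risks into probabilities. The third restarts all paths that contradict the
trace. Correctness relies on the restart theorem of Baier et al.~\cite{BKKM14},
and the running time on linear programming being in P.
\v{C}e\v{s}ka et al.~\cite{CJMMQ26} recently found a replacement for the restart
step. They clear the denominator of the conditional probability, express the
resulting difference as a total reward, and transform the MDP to exclude
schedulers under which the condition has probability zero. Their method takes
a conditional reachability query as input, so for monitoring it comes on top of
the first two constructions.

\subsubsection*{Contribution and outline.}
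This paper proves the theorem without any of these constructions. We also clear
the denominator, but do so directly in the definition of the risk. Three
observations then make the remaining steps unnecessary.
(1)~An observation is just a nonnegative factor in the weight of a path, so no
state has to be split.
(2)~The quantity to be maximized is a finite sum with a signed terminal payoff,
so no rescaling, unrolled model, or reward structure is required.
(3)~A scheduler that cannot produce the trace scores exactly zero. As the
threshold test is strict, such schedulers need not be excluded.

In Sec.~\ref{sec:problem} we recall the problem. Sec.~\ref{sec:proof} contains
the entire proof. Its only external fact is the P-hardness of monotone circuit
evaluation. Sec.~\ref{sec:value}, which the theorem does not depend on, recovers
the exact risk and shows that even approximating it is P-hard.
The recursion we use has close relatives in the literature on imprecise hidden
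Markov models, and we claim the short proof rather than a new algorithmic
principle. Sec.~\ref{sec:related} gives detailed credit.

\subsubsection*{Motivating example.}
In a small variant of the airport scenario of~\cite{JTS21}, a ground vehicle is
on the runway, at its edge, or parked. These states have risk $1$, $\frac12$,
and $0$, and a sensor reports $z$ (``vehicle seen'') with probability $1$,
$\frac12$, and $0$, respectively. The vehicle starts on the runway or at the
edge, each with probability $\frac12$. At the edge it may wait or park, and
otherwise it stays where it is. Suppose that the monitor reads $zz$.

If the scheduler waits, the runway and the edge explain this trace with weights
$\frac12$ and $\frac18$, and the risk is
$(\frac12+\frac1{16})/\frac58=\frac9{10}$. If it parks, only the runway explains
the trace, and the risk is $1$. The worst scheduler thus moves to the
\emph{safest} state, and maximizing the weighted risk step by step picks the
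wrong action. We will see that stepwise maximization becomes correct once the
threshold is subtracted from all risks.

\section{Monitoring with Noisy Observations}
\label{sec:problem}

We adopt the setting of~\cite{JTS21}.

\subsubsection*{Markov decision processes.}
We write $\Distr(X)$ for the set of probability distributions over a finite
set~$X$.

\begin{definition}[MDP]
An \emph{MDP} $\mdp=\langle S,\iota,\Act,P,\Obs,\obs\rangle$ consists of finite
sets $S$, $\Act$, and $\Obs$ of states, actions, and observations, an initial
distribution $\iota\in\Distr(S)$, a partial function
$P\colon S\times\Act\to\Distr(S)$, and a function $\obs\colon S\to\Distr(\Obs)$.
For each state $s$, the set $\AvAct(s)$ of actions $\alpha$ with $P(s,\alpha)$
defined is nonempty.
\end{definition}

A \emph{path} of length $i$ is a sequence
$\pi=s_0\alpha_0s_1\dots\alpha_{i-1}s_i$ with $\iota(s_0)>0$ and
$P(s_j,\alpha_j)(s_{j+1})>0$ for all $j<i$. Its last state is $\last\pi$, and
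$\Pi^i$ is the set of paths of length~$i$. A \emph{scheduler} $\sigma$ maps each
path $\pi$ to a distribution $\sigma(\pi)$ over $\AvAct(\last\pi)$, so it may
use both memory and randomization. The probability of $\pi$, and the probability
that $\pi$ emits the observations $z_0\dots z_i$, are
\begin{align*}
\Prob_\sigma(\pi)&:=\iota(s_0)\prod_{j<i}
   \sigma(s_0\alpha_0\dots s_j)(\alpha_j)\cdot P(s_j,\alpha_j)(s_{j+1}),\\
\Prob(z_0\dots z_i\mid\pi)&:=\prod_{j\le i}\obs(s_j)(z_j).
\end{align*}

\subsubsection*{Problem statement.}
Fix a \emph{state risk} $r\colon S\to\mathbb{Q}_{\ge0}$ and a \emph{trace}
$\tau=z_0\dots z_n$. For $\pi\in\Pi^i$ with $i\le n$, we define the \emph{weight}
\[
w_\sigma(\pi):=\Prob_\sigma(\pi)\cdot\Prob(z_0\dots z_i\mid\pi).
\]
The trace has probability $\Prob_\sigma(\tau)=\sum_{\pi\in\Pi^n}w_\sigma(\pi)$.
By Bayes' rule, the expected risk under $\sigma$ given $\tau$ is
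\begin{equation}\label{eq:risk}
R^\sigma_r(\tau):=
\frac{\sum_{\pi\in\Pi^n}w_\sigma(\pi)\cdot r(\last\pi)}
     {\sum_{\pi\in\Pi^n}w_\sigma(\pi)},
\end{equation}
where $\frac00=0$ as in~\cite{JTS21}.

\begin{mdframed}
\textbf{The Monitoring Problem.}
The input consists of $\mdp$, $r$, $\tau$, and a threshold $\lambda\ge0$.
The question is whether $R_r(\tau):=\sup_\sigma R^\sigma_r(\tau)$ is greater
than~$\lambda$.
\end{mdframed}

\noindent
All input numbers are fractions written in binary, and $\mdp$ and $\tau$ are
given explicitly. We write $|P|$ for the number of transitions with positive
probability.

\section{Backward Evaluation of the Trace}
\label{sec:proof}

We state the result first and then prove the two bounds.

\begin{theorem}[{\cite[Thm.~5]{JTS21}}]\label{thm:main}
The monitoring problem is P-complete under logspace reductions. It remains so
if $\lambda$ is fixed to any positive rational.
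\end{theorem}

\subsection{Hardness for every positive threshold.}
\label{sec:hard}

We adapt the circuit encoding of Papadimitriou and Tsitsiklis~\cite{PT87}.
A \emph{monotone circuit} is a list of gates $g_1,\dots,g_m$, each of which is a
Boolean constant, or the AND or the OR of two earlier gates. Deciding whether
$g_m$ evaluates to true is P-hard under logspace reductions~\cite{Gol77}.

Take the gates as states and start in $g_m$. At an OR gate, the scheduler picks
one of the two inputs. At an AND gate, a fair coin picks one. Constants loop.
There is a single observation $z$, and $\tau=z^{m+1}$. Hence $R^\sigma_r(\tau)$
is simply the expected risk after $m$ steps, by which time every path has reached
a constant. True constants get risk $c:=\lambda\cdot2^m/(2^m-1)$, and all other
gates get risk~$0$. This instance can be written down in logarithmic space.
\begin{itemize}
\item Let $g_m$ be true. The scheduler that picks a true input at every true OR
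gate never leaves the true gates. Thus $R_r(\tau)=c>\lambda$.
\item Let $g_m$ be false. From a false gate, every action leads to a false gate
with probability at least $\frac12$. Under any scheduler, we are therefore at a
false gate after $m$ steps with probability at least $2^{-m}$. Thus
$R_r(\tau)\le(1-2^{-m})\cdot c=\lambda$.
\end{itemize}

\subsection{A polynomial-time algorithm.}

We start from $v_n(s):=r(s)-\lambda$ and compute, for $i=n-1,\dots,0$,
\begin{equation}\label{eq:rec}
\begin{aligned}
q_i(s,\alpha)&:=\sum_{s'\in S}
   P(s,\alpha)(s')\cdot\obs(s')(z_{i+1})\cdot v_{i+1}(s'),\\
v_i(s)&:=\max_{\alpha\in\AvAct(s)}q_i(s,\alpha).
\end{aligned}
\end{equation}
The algorithm accepts iff
\[
V:=\sum_{s\in S}\iota(s)\cdot\obs(s)(z_0)\cdot v_0(s)
\]
is positive. Let $\sigma_\lambda$ be a scheduler that, in state $s$ after $i<n$
steps, takes a fixed action attaining the maximum in~\eqref{eq:rec}.

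\begin{lemma}\label{lem:sign}
If $V>0$, then $R^{\sigma_\lambda}_r(\tau)>\lambda$. If $V\le0$, then
$R^\sigma_r(\tau)\le\lambda$ for all $\sigma$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and put
$\Phi_i:=\sum_{\pi\in\Pi^i}w_\sigma(\pi)\cdot v_i(\last\pi)$. Then $\Phi_0=V$,
and $\Phi_n=\Prob_\sigma(\tau)\cdot(R^\sigma_r(\tau)-\lambda)$
by~\eqref{eq:risk}. Appending $\alpha s'$ to a path $\pi\in\Pi^i$ multiplies its
weight by $\sigma(\pi)(\alpha)\cdot P(\last\pi,\alpha)(s')\cdot\obs(s')(z_{i+1})$.
Since weights are nonnegative and an average is at most a maximum,
\[
\Phi_{i+1}
=\sum_{\pi\in\Pi^i}w_\sigma(\pi)
  \sum_{\alpha\in\AvAct(\last\pi)}\sigma(\pi)(\alpha)\cdot q_i(\last\pi,\alpha)
\;\le\;\sum_{\pi\in\Pi^i}w_\sigma(\pi)\cdot v_i(\last\pi)=\Phi_i,
\]
with equality if $\sigma=\sigma_\lambda$. Consequently,
\[
\Prob_\sigma(\tau)\cdot\bigl(R^\sigma_r(\tau)-\lambda\bigr)\le V
\quad\text{for all $\sigma$, with equality for $\sigma_\lambda$.}
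\]
The left-hand side is positive iff $R^\sigma_r(\tau)>\lambda$. This includes the
case $\Prob_\sigma(\tau)=0$, in which $R^\sigma_r(\tau)=0\le\lambda$.
Both claims follow. \qed
\end{proof}

So the algorithm accepts iff $R_r(\tau)>\lambda$. It performs
$\mathcal{O}((n+1)\cdot|P|)$ arithmetic operations and comparisons, and it remains
to bound the numbers. Let $D$ be the product of all denominators in the input.
By downward induction, $D^{2(n-i)+1}\cdot v_i(s)$ is an integer. Moreover,
$|v_i(s)|\le\max_{s'}|r(s')-\lambda|$, because the coefficients of $v_{i+1}$
in~\eqref{eq:rec} are nonnegative and sum to at most one. All numbers thus have
polynomially many bits. This completes the proof of Theorem~\ref{thm:main}. \qed

\begin{example}
We run the algorithm on the motivating example with $\tau=zz$ and
$\lambda=\frac9{10}$. On runway, edge, and parked, $v_1$ takes the values
$\frac1{10}$, $-\frac25$, and $-\frac9{10}$. At the edge, waiting scores
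$\frac12\cdot(-\frac25)$ and parking scores $0\cdot(-\frac9{10})$, so
$\sigma_\lambda$ parks and $v_0=0$. On the runway, $v_0=\frac1{10}$. We obtain
$V=\frac12\cdot1\cdot\frac1{10}+\frac12\cdot\frac12\cdot0=\frac1{20}>0$, and the
monitor raises an alarm.
\end{example}

\begin{remark}
The exponential lower bounds of~\cite{JTS21} concern the set of beliefs that a
filter keeps in order to serve all continuations of the trace.
Recursion~\eqref{eq:rec} represents no beliefs and keeps just two vectors over
$S$. In exchange, the trace must be stored, and each new observation calls for a
new pass.
\end{remark}

\section{Computing and Approximating the Risk}
\label{sec:value}

Beyond the theorem, the construction in~\cite{JTS21} yields the exact risk and
shows that simple schedulers attain it. Both facts also follow from
Lemma~\ref{lem:sign}. We call a scheduler \emph{counting} if it is deterministic
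and its choice depends only on the current state and the number of steps taken.

\begin{corollary}
Some counting scheduler attains $R_r(\tau)$. Such a scheduler and the value
$R_r(\tau)$ can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $R:=R_r(\tau)$. We can test whether $R=0$, in which case every scheduler is
optimal, so assume $R>0$. For every $0\le\lambda<R$, the counting scheduler
$\sigma_\lambda$ has risk above $\lambda$ by Lemma~\ref{lem:sign}. Counting
schedulers behave in only finitely many ways during the first $n$ steps, so one
of them attains $R$.

Let $D$ be the product of the denominators in $\mdp$ and $r$, and let
$Q:=D^{2n+3}$. For a deterministic scheduler, multiplying the numerator and the
denominator of~\eqref{eq:risk} by $Q$ gives integers, the latter at most $Q$.
Distinct risks of counting schedulers thus differ by at least $Q^{-2}$.
Bisection on $[0,\max_s r(s)]$ finds a $\lambda\ge0$ with
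$\lambda<R\le\lambda+Q^{-2}$ in polynomially many threshold tests. Then
$\lambda<R^{\sigma_\lambda}_r(\tau)\le R$ forces $R^{\sigma_\lambda}_r(\tau)=R$.

To evaluate~\eqref{eq:risk} for $\sigma_\lambda$, run~\eqref{eq:rec} with the
choices of $\sigma_\lambda$ in place of the maximum, once from $v_n=r$ and once
from $v_n=1$. As $\Phi_n=\Phi_0$ in both runs, they return the numerator and the
denominator. \qed
\end{proof}

The reduction in Sec.~\ref{sec:hard} leaves only an exponentially small gap.
Conditioning can amplify it.

\begin{corollary}
For every fixed $k\ge1$, it is P-hard to distinguish $R_r(\tau)=1$ from
$R_r(\tau)\le2^{-k}$, even if all probabilities are in $\{0,\frac12,1\}$ and all
state risks are in $\{0,1\}$.
\end{corollary}

\begin{proof}
Modify the reduction as follows. True constants get risk $1$ and emit either $z$
or a fresh observation, each with probability $\frac12$. The trace is
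$\tau=z^{2m+k+1}$. If $g_m$ is true, the same scheduler as before has risk $1$.

Let $g_m$ be false and fix any scheduler. With probability at least $2^{-m}$, a
false constant is reached within $m$ steps, and then $\tau$ is surely emitted.
So the denominator of~\eqref{eq:risk} is at least $2^{-m}$. A path that ends in
a true constant stays there from step $m$ on, and emits $\tau$ with probability
at most $2^{-(m+k)}$. So the numerator is at most $2^{-(m+k)}$. \qed
\end{proof}

\section{Related Work}
\label{sec:related}

The problem and Theorem~\ref{thm:main} are due to Junges, Torfah, and
Seshia~\cite{JTS21}, who obtain hardness by citing~\cite{PT87}.
Skurka et al.~\cite{SMJT26} carry their unroll-and-restart argument over to
interval hidden Markov models.

The closest work on MDPs is by \v{C}e\v{s}ka et al.~\cite{CJMMQ26}. They compare
$\Prob(\lozenge G\mid\lozenge E)$ with $\lambda$ through the sign of
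$\Prob(\lozenge G\cap\lozenge E)-\lambda\cdot\Prob(\lozenge E)$, decide this in
linear time on acyclic MDPs, obtain exact values by bisection, and apply the
method to monitoring. Subtracting $\lambda$ from $r$ is the same idea, and we
claim no better running time. Their further steps serve a more general problem,
with cycles, unbounded horizons, and all comparison operators.
Lemma~\ref{lem:sign} shows that the monitoring theorem needs none of them.

Replacing a ratio by a parametrized difference is standard in fractional
programming~\cite{Din67}, and it is known in imprecise probability as the
generalized Bayes rule~\cite{Wal91}. De Cooman et al.~\cite{CHAZ10} combine this
rule with message passing on imprecise Markov trees. De Bock~\cite{DB17} spells
out the backward scheme for imprecise hidden Markov models, and Krak et
al.~\cite{KDS17} treat continuous time. If the actions of a state are read as a
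set of possible transition distributions, then~\eqref{eq:rec} is essentially that
scheme. These works derive it within the theory of lower expectations and use it
to search for a root in~$\lambda$. Here, a single evaluation suffices, and it is
verified directly against all schedulers, with no positivity assumption and with
bounds on bit sizes.

Without the maximum, \eqref{eq:rec} is the backward recursion for hidden Markov
models~\cite{Rab89}. Without the observations, it is finite-horizon dynamic
programming, and the monotonicity of $\Phi_i$ is the usual verification argument
for it~\cite{Put94}. Lusena et al.~\cite{LGM01} show P-hardness of additive
approximation for MDPs by means of exponentially large rewards. In
Sec.~\ref{sec:value}, conditioning takes over the role of those rewards.

\section{Conclusion}

We have derived the P-completeness of MDP monitoring from a circuit encoding and
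one telescoping inequality on the original model. A natural next question is how
much of a backward pass can be reused when the trace grows by one observation.

\end{document}
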